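\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
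\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Generic members of supercuspidal $L$-packets]{Generic members of supercuspidal $L$-packets of split special orthogonal groups in every residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be any supercuspidal $L$-parameter of the split group $\SO_N$ over a $p$-adic field, with $p=2$ allowed. From the Bushnell--Kutzko types of its endoscopic lift, we construct a representation of an open compact subgroup whose compact induction is the generic member of the $L$-packet of $\phi$. If that member is not stable under $\mathrm{O}_N$, the induced representation may be its sum with its conjugate. This extends the range of the dyadic correspondence of Adrian, Henniart, Kaplan and Oi from simple supercuspidal representations to all generic supercuspidal representations.
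\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper constructs inducing data for the generic supercuspidal representations of split special orthogonal groups, starting from their $L$-parameters. No condition is placed on the residue characteristic or on the ramification.

Let $F$ be a $p$-adic field and $N\geq3$. Arthur \cite{Art} attaches to each tempered representation of $\SO_N(F)$ a representation $\phi$ of $W_F\times\SL_2(\C)$ of dimension $2\lfloor N/2\rfloor$. It is symplectic for odd $N$, and orthogonal of determinant one for even $N$. Call $\phi$ \emph{supercuspidal} if it is discrete and trivial on $\SL_2(\C)$. These are exactly the parameters of the generic supercuspidal representations (\cite{Xu}; see \cite[Proposition 3.1]{AHKO}). Such a parameter is a sum $\phi_1\oplus\cdots\oplus\phi_r$ of distinct irreducible representations of $W_F$, and $\phi_j$ corresponds to a supercuspidal representation $\tau_j$ of a general linear group. We consider the following problem.
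\begin{quote}
Given the types of $\tau_1,\dots,\tau_r$, find a pair $(K,\sigma)$ such that $\cInd_K^{\SO_N(F)}\sigma$ is the generic member of the $L$-packet of $\phi$.
\end{quote}

We recall what is known. For odd $p$, Oi \cite{Oi} matched simple supercuspidal representations with their lifts by means of character identities. Also for odd $p$, Blondel--Henniart--Stevens \cite{BHS} computed lifts from symplectic groups up to unramified twists through Hecke algebras of covers, and Tam \cite{Tam} treated epipelagic representations of classical groups in this way. Adrian--Henniart--Kaplan--Oi \cite[Theorem 1.1]{AHKO} settled the simple supercuspidal representations of $\SO_N$ for all $p$, using $\gamma$-factors and formal degrees. The parameters in their theorem have Swan exponent one. Finally, the recent preprints \cite{Typ,Con} treat compact induction and types for arbitrary reductive groups and arbitrary $p$. So the existence of an inducing datum is not the point here. The point is to produce it from $\phi$, and we do not use those preprints.

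Our construction takes place in a larger orthogonal group $\bG$ with Levi subgroup $\prod_j\GL_{\dim\phi_j}(F)$. The types of the $\tau_j$ determine an alcove $\Delta\subset\R^r$. For each vertex $s$ of $\Delta$ they determine a finite-dimensional representation $\Sigma_s$ of an open compact subgroup $K_s\subset\bG$. A \emph{Bessel datum} $y$ is a framed isotropic flag together with an anisotropic vector, and its \emph{height} records its size at $s$. We divide $\Sigma_s$ by the part along which the height decreases and take twisted coinvariants. The result is a finite-dimensional representation $r_{s,y}$ of an open compact subgroup $K_{s,y}$ of $\SO_N(F)$; see \eqref{eq:r}.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $\phi$ be a supercuspidal parameter of $\SO_N$ and $\pi$ a generic member of its $L$-packet.
\begin{enumerate}
\item Suppose that $N$ is odd or that some $\phi_j$ has odd dimension. Then $r_{s,y}$ is nonzero for only finitely many $(s,y)$ up to conjugacy, all of the same height. Let $\sigma$ be an irreducible constituent of some $r_{s,y}$ for which $\dim\sigma/\vol(K_{s,y})$ is smallest. Then
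\[
\pi\cong\cInd_{K_{s,y}}^{\SO_N(F)}\sigma .
\]
\item If $N$ is odd and $\phi$ is irreducible, exactly one $r_{s,y}$ is nonzero up to conjugacy, and $\sigma=r_{s,y}$.
\item If $N$ and all $\dim\phi_j$ are even, some irreducible constituent of some $r_{s,y}$ induces either $\pi$ or $\pi\oplus\pi'$, where $\pi'$ is the outer conjugate of $\pi$.
\end{enumerate}
\end{thm}

All three cases of \cite[Theorem 1.1]{AHKO} fall under (1). Each $r_{s,y}$ is obtained from the types by finite linear algebra, and each height involves finitely many $y$. The theorem is therefore a terminating construction, although not a closed formula as in \cite{AHKO}. Appendix \ref{sec:ssc} carries it out for simple supercuspidal representations of $\SO_{2n+1}$.

Here is an outline of the proof. The representation $\pi$ is the Bessel descent of a Langlands quotient $\Pi$ of $\bG$. This idea is due to Ginzburg--Rallis--Soudry \cite{GRS}; see \cite{JS} for the local theory. We first construct a type for $\Pi$ and compute its Hecke algebra. For odd $p$, such covers are in \cite{MS}. Our treatment avoids square roots of simple characters by using the functor of Crisp--Meir--Onn \cite{CMO}, a theorem of Dat \cite{Dat}, and an argument modelled on Howlett--Lehrer \cite{HL}. We then use the height as a convex Morse function. If it were nowhere flat, the descent would be the sum of the $\cInd r_{s,y}$. In general there are flat segments. We show that they carry nothing beyond a bounded length, because smaller descents vanish, and we contract them one direction at a time. This last step was suggested by Weissman's theorem on trees \cite{Wei}.

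We do not construct the non-generic members of the packets, and in case (3) we do not separate $\pi$ from $\pi'$. We use Arthur's classification, with the dependence on the twisted weighted fundamental lemma noted in \cite{AHKO}, and the local Gross--Prasad theorem \cite{Wal,MW}. We do not use the formal degree conjecture.

\medbreak
\noindent\textbf{Notation.}\quad
We write $\ord$ for the normalized valuation of $F$ and fix an additive character $\psi$ of level one. Representations are smooth and complex, and those of compact groups carry invariant inner products. For a compact group $U$, the projector onto $U$-invariants is $e_U$. The $b$-dimensional irreducible representation of $\SL_2(\C)$ is $S_b$. A quadratic form $Q$ has bilinear form $(z,z')=Q(z+z')-Q(z)-Q(z')$. If $Q(f)=(f,f')=0$, the Eichler transformation is
\[
E(f,f')z=z+(z,f')f-(z,f)f'-Q(f')(z,f)f .
\]

\section{Supercuspidal representations of general linear groups}\label{sec:GL}

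\subsection{Simple types}
Let $\tau$ be an irreducible supercuspidal representation of $\GL(V)$. It contains a maximal simple type $(J,\lambda_J)$ attached to a principal order $\fA$ with radical $\fP$. The representation $\lambda=\Ind_J^{\fA^\times}\lambda_J$ is irreducible, and $\tau$ is compactly induced from an extension of $\lambda$ to the normalizer of $\fA$. Given $\fA$, the class of $\lambda$ depends only on the inertial class of $\tau$ \cite[\S\S6.2, 8.4]{BK}. We need the following facts \cite[\S\S3.1, 3.3, 3.4, 7.1]{BK}; for (T3) see also \cite[\S2]{SS}.
\begin{itemize}
\item[(T1)] $J=\fj^\times$ for an order $\fj=\fB+\fj^1$ with radical $\fj^1=\fj\cap\fP$. Here $\fB$ is a maximal order in the centralizer of the simple stratum. There is an ideal $\fh^1$ of $\fj$ with $\fj^1\fj^1\subset\fh^1\subset\fj^1$. On $1+\fh^1$, the type $\lambda_J$ is a multiple of a $J$-invariant simple character $\theta$.
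\item[(T2)] An element of $\fA^\times$ which intertwines $\theta$ lies in $J$. The pairing $\theta([a,b])$ on $(1+\fj^1)/(1+\fh^1)$ is nondegenerate.
\item[(T3)] For an idempotent $e\in\fB$, the character $\theta$ is trivial on $1+e\fh^1(1-e)$. On $V\oplus V$ the stratum gives the lattices $M_2(\fj)$ and $M_2(\fh^1)$, and a simple character $\theta'$ equal to $\theta\otimes\theta$ on the block diagonal.
\end{itemize}
In depth zero, $\fj=\fA$, $\fh^1=\fP$ and $\theta=1$.

\subsection{A vanishing lemma}

\begin{lem}\label{lem:vanish}
Let $X\in\fA$ lie neither in $\fP$ nor in $\fA^\times$. Suppose that a linear endomorphism $\varphi$ of the space of $\lambda$ satisfies $\lambda(1+XZ)\varphi=\varphi\lambda(1+ZX)$ for all $Z\in\fA$ with $1+XZ\in\fA^\times$. Then $\varphi=0$.
\end{lem}

\begin{proof}
Suppose $\varphi\neq0$. We may replace $(X,\varphi)$ by $(aXb,\lambda(a)\varphi\lambda(b))$ with $a,b\in\fA^\times$. Taking a matrix block, we get a nonzero endomorphism $\varphi$ of the space of $\lambda_J$ which satisfies the relation whenever $1+XZ$ and $1+ZX$ lie in $J$. In particular,
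\begin{equation}\label{eq:theta}
\theta(1+XZ)=\theta(1+ZX)\qquad\text{if }Z\in\fA\text{ and }XZ,ZX\in\fh^1 .
\end{equation}

We claim that $u=\mat1X01$ intertwines $\theta'$. Let $h$ and $uhu^{-1}$ lie in $1+M_2(\fh^1)$. Removing an upper unipotent factor from $h$, we may write $h=\mat a0cd$ and $uhu^{-1}=\mat1b01\mat{a'}0c{d'}$. With $Z=-d^{-1}c$ we find $a=a'(1+XZ)$ and $d'=d(1+ZX)$. The claim follows from \eqref{eq:theta} and (T3). Hence $X\in\fj$ by (T2).

The image of $X$ in the matrix algebra $\fj/\fj^1$ is nonzero and singular. After multiplying on both sides by elements of $J$, we have $X=e+X'$, where $e\neq0,1$ is an idempotent of $\fB$, $e'=1-e$ and $X'\in e'\fj^1e'$. By \eqref{eq:theta}, $\theta(1+X'Z)=\theta(1+ZX')$ for $Z\in e'\fj^1e'$. By (T3) the same holds for all $Z\in\fj^1$. The quotient of the two sides is the value of $\theta'$ on the commutator of $\mat1{X'}01$ and $\mat10Z1$. The former matrix also pairs trivially with the upper triangular part of $1+M_2(\fj^1)$. So $X'\in\fh^1$ by (T2).

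Finally take $Z\in e\fj e'$. Then $XZ=Z$ and $ZX\in e\fh^1e'$, so $\lambda_J(1+Z)\varphi=\varphi$. Thus $\lambda_J$ has a nonzero vector fixed by the intersection of $J$ with the unipotent radical of a proper parabolic subgroup. By Mackey's formula $\tau$ has a nonzero Jacquet module, a contradiction.
\end{proof}

\section{Local Langlands correspondence and Bessel models}\label{sec:LLC}

For an induction in Section \ref{sec:descent}, we allow any $N\geq0$. Let $\phi_1,\dots,\phi_r$ be distinct irreducible representations of $W_F$, symplectic if $N$ is odd and orthogonal if $N$ is even. Put $m=\sum\dim\phi_j$. We assume that $r\geq1$ and
\[
2\lfloor N/2\rfloor\leq m .
\]

\subsection{A Langlands quotient}\label{subsec:Pi}
Let $\tau_j$ be the representation of $\GL(V_j)$ with parameter $\phi_j$. Put $V_0=0$ if $N$ is odd, and $V_0=Fz_0$ with $Q(z_0)=1$ if $N$ is even. Set
\[
\bV=V_0\oplus\bigoplus_{j=1}^r(V_j\oplus V_j^*),\qquad \bG=\SO(\bV),\qquad M=\prod_{j=1}^r\GL(V_j),
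\]
with the hyperbolic form on $V_j\oplus V_j^*$.

The representation of $\SO(V_j\oplus V_0\oplus V_j^*)$ induced from $\tau_j|\det|^{1/2}$ has length two. Its subrepresentation $\St_j$ is a generic discrete series with parameter $\phi_j\otimes S_2$ \cite{Sha,Xu}. Let $I$ be the representation of $\bG$ induced from $\bigotimes\tau_j|\det|^{1/2}$. Let $I_j\subset I$ be induced from $\St_j$ and the remaining $\tau_i|\det|^{1/2}$.

By the geometric lemma, the cuspidal Jacquet modules of $I$ are multiplicity free. Their constituents are tensor products of the $\tau_j|\det|^{\pm1/2}$, and $I_j$ accounts for those in which $\tau_j$ has exponent $+1/2$. Hence the Langlands quotient of $I$ is
\[
\Pi=I/\textstyle\sum_jI_j ,
\]
and it is the only constituent in which all exponents are $-1/2$.

\subsection{Bessel data}
Define $\ell\geq0$ by $\dim\bV=N+2\ell+1$. A \emph{Bessel datum} is a sequence $y=(y_1,\dots,y_{\ell+1})$ of independent, pairwise orthogonal vectors with $Q(y_k)=0$ for $k\leq\ell$ and $Q(y_{\ell+1})=1$. Here $y_k$ is taken modulo $Y_{k-1}=\sum_{i<k}Fy_i$. The group $\bG$ is transitive on Bessel data. Put
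\[
\omega_k=y_1\wedge\dots\wedge y_k,\qquad V_y^+=Y_\ell^\perp/Y_\ell,\qquad V_y=Y_{\ell+1}^\perp/Y_\ell .
\]
The stabilizer $R_y$ of $y$ maps onto $G=\SO(V_y)\cong\SO_N(F)$. The kernel $\cN_y$ is the unipotent radical of the stabilizer of $Y_1\subset\dots\subset Y_\ell$. Define a character of $R_y$ by $\psi_y(g)=\psi(\sum c_k)$, where $gy_{k+1}\equiv y_{k+1}+c_ky_k$ modulo $Y_{k-1}$. The \emph{descent} is the exact functor
\[
\cD(\Pi')=(\Pi'\otimes\psi_y^{-1})_{\cN_y}
\]
from representations of $\bG$ to representations of $G$. For even $N>0$, the elements of $\bG$ sending $y$ to $-y$ extend this to an action of $\mathrm{O}_N(F)$.

\subsection{Results of M{\oe}glin and Waldspurger}
Put $\mult(\Pi',\pi)=\dim\Hom_G(\cD(\Pi'),\pi)$. We use the same notation for other Gross--Prasad pairs, in either order. The multiplicity is at most one for irreducible representations (\cite{AGRS,GGP}; see \cite[\S1.2]{MW}). For the trivial representation of $\SO(V_0)$, $\mult(1,\pi)$ is the Whittaker multiplicity for a certain Whittaker datum $\fw$ of $G$. All Whittaker data are conjugate under the adjoint group, so it suffices to treat $\fw$.

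\begin{prop}\label{prop:GP}
Let $\pi$ be an irreducible tempered representation of $G$ with parameter $\phi'$.
\begin{enumerate}
\item $\mult(I,\pi)=\mult(1,\pi)$ and $\mult(I_j,\pi)=\mult(\St_j,\pi)$.
\item Suppose that $\pi$ is $\fw$-generic. Then $\mult(\St_j,\pi)$ is $1$ if $\phi_j$ does not occur in $\phi'$, and $0$ if it occurs once.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is a case of \cite[Proposition 1.3]{MW}, which says that standard modules have the same multiplicity as their tempered classical parts.

For (2) we use the Gross--Prasad theorem \cite{Wal}, as stated in the introduction of \cite{MW}. It singles out one pair in the Vogan packet by a character whose values are the signs
\[
\varepsilon(\tfrac12,\phi_j\otimes S_2\otimes\phi'',\psi)\,\det\phi''(-1)^{\dim\phi_j}.
\]
Here $\phi''$ runs over the even-dimensional self-dual summands of $\phi'$ of the same type. For a representation $\varrho$ of $W_F$ we have $\varepsilon(\varrho\otimes S_b)=\varepsilon(\varrho)^b\det(-\mathrm{Frob}\mid\varrho^{I_F})^{b-1}$. If $\varrho$ is self-dual, then $\varepsilon(\varrho)^2=\det\varrho(-1)$. It follows that the sign is $(-1)^k$, where $k$ is the multiplicity of $\phi_j\otimes S_1$ in $\phi''$.

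If $\phi_j$ occurs once, the distinguished pair is not on the quasi-split groups. If it does not occur, the character is trivial. By the same theorem for $\SO(V_0)$, the member with trivial character is the one with $\mult(1,\pi)=1$. For $N\leq2$, the assertion reduces by \cite[Proposition 1.3]{MW} to the genericity of $\St_j$.
\end{proof}

\section{Types and Hecke algebras for $\bG$}\label{sec:cover}

\subsection{The representations $\rho_s$}
Let $(\fA_j,\lambda_j)$ be attached to $\tau_j$ as in Section \ref{sec:GL}. Put $M_0=\prod\fA_j^\times$ and $\lambda=\bigotimes\lambda_j$. An inertial class contains at most two self-dual representations. If $\tau_i$ and $\tau_j$ lie in the same class, we call $i$ and $j$ \emph{paired} and use the same data for both.

The lattice chain of $\fA_j$, of period $d_j$, gives a valuation $v_j$ on $V_j$ with values in $d_j^{-1}\Z$ and $v_j(cz)=\ord c+v_j(z)$. Let $v_j^*$ be the dual valuation. For $s\in\R^r$, put
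\[
v_s\Bigl(cz_0+\sum(z_j+z_j^*)\Bigr)=\min_j\{\ord c,\ v_j(z_j)+s_j,\ v_j^*(z_j^*)-s_j\}.
\]
This valuation is split by a Witt basis. It satisfies $\ord(z,z')\geq v_s(z)+v_s(z')$ and $\ord Q(z)\geq2v_s(z)$. Let $K_s\subset\bG$ be its stabilizer, and write $U_s=U\cap K_s$ for a subgroup $U$.

A \emph{wall} is a hyperplane in $\R^r$ on which two of the summands $V_0,V_j,V_j^*$ share a value of $v_s$. The walls cut $\R^r$ into \emph{facets}, and a point on no wall is \emph{generic}. Let $LU$ and $L\bar U$ be opposite parabolic subgroups with $L\supset M$. If all walls through $s$ belong to roots of $L$, there is an Iwahori decomposition $K_s=\bar U_sL_sU_s$.

The next lemma is due to Crisp, Meir and Onn \cite{CMO}.

\begin{lem}\label{lem:CMO}
Let $K=\bar ULU$ be an Iwahori decomposition of a profinite group. Then $\rho\mapsto\rho^U$ is a bijection from the irreducible representations of $K$ with $\rho^U\neq0$ and $\rho^{\bar U}\neq0$ to the irreducible representations of $L$. For such $\rho$, the map $e_U\colon\rho^{\bar U}\to\rho^U$ is bijective.
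\end{lem}

\begin{proof}
As $L$-bimodules,
\[
\bigoplus_\rho\Hom(\rho^{\bar U},\rho^U)\cong e_UC^\infty(K)e_{\bar U}=C^\infty(L)e_Ue_{\bar U}\cong C^\infty(L).
\]
Compare this with the Peter--Weyl decomposition of $C^\infty(L)$.
\end{proof}

For generic $s$ and a parabolic subgroup $MU$, let $\rho_s$ be the representation of $K_s$ corresponding to $\lambda$. It does not depend on $U$. Indeed, two adjacent choices differ by exchanging opposite unipotent radicals in a larger Levi subgroup, and the bijection is symmetric and transitive. Put
\[
\cP_s=\cInd_{K_s}^{\bG}\rho_s,\qquad \cM_s(\Pi')=\Hom_{\bG}(\cP_s,\Pi').
\]

\subsection{Crossing a wall}

\begin{lem}\label{lem:wall}
Let $s$ lie on exactly one wall, and let $L\supsetneq M$ be the Levi subgroup of that wall. Let $MU$ and $M\bar U$ be opposite parabolic subgroups of $L$. Let $\bar U_s^+$ consist of the $g\in\bar U_s$ such that $g-1$ strictly increases $v_s$. Let $\xi$ be a $\lambda$-isotypic, $U_s$-fixed vector in a representation of $L_s$. If $e_{\bar U_s}\xi=0$, then $e_{\bar U_s^+}\xi=0$.
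\end{lem}

\begin{proof}
Suppose first that $L$ is a product of general linear groups. Let $e_\theta$ be the idempotent of the product of the simple characters. Dat \cite[Propositions 7.3 and 7.4]{Dat} proves, for every $p$, that $e_{\bar U_s^+}e_{U_s}e_\theta$ is a left multiple of $e_{\bar U_s}e_{U_s}e_\theta$ in the distribution algebra of $L_s$. Apply this to the $M_0$-translates of $\xi$.

Otherwise we may assume $L=\SO(V\oplus V_0\oplus V^*)$ with $V=V_j$. There is a $v_s$-isometry $B\colon V\to V^*$, and an element $n\in L_s$ exchanging $V$ and $V^*$ by means of $B$. The determinant causes no trouble, since $\dim V$ is even when $V_0=0$. As $\tau_j$ is self-dual, $n$ fixes the class of $\lambda$.

For $g\in\bar U_s$, let $\iota_1\colon V\to\bV$ be the inclusion and $\iota_2=g\iota_1$. Let $\iota_i^*\colon\bV\to V^*$ be the adjoints, and $X=\iota_2^*\iota_1$. Then $B^{-1}X\in\fA_j$. We consider $\lan g\xi,\xi\ran$ in three cases.

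If $B^{-1}X$ lies in the radical, then $g\in\bar U_s^+$. Indeed, the isotropy of $gV$ bounds the block $V\to V_0$, and the block $V_0\to V^*$ is its adjoint up to sign.

If $B^{-1}X$ is a unit, then $gV=uV^*$ with $u\in U_s$, so $g\in U_snM_0U_s$. For $a\in M_0$ the vector $na\xi$ is $\bar U_s$-fixed, hence orthogonal to $\xi$. Thus $\lan g\xi,\xi\ran=0$.

In the remaining case, take $Z\colon V^*\to V$ with $ZB\in\fA_j$ and $1+ZX\in\fA_j^\times$. Put
\[
h=1+\iota_1Z\iota_2^*-\iota_2(1+{}^tZ\,{}^tX)^{-1}\,{}^tZ\iota_1^* .
\]
Expanding $Q(hz)$ shows that $h$ is orthogonal. It has determinant one because it depends rationally on $Z$ and equals $1$ at $Z=0$. It does not decrease $v_s$, so $h\in L_s$. Moreover,
\[
h\iota_1=\iota_1(1+ZX),\qquad h\iota_2=\iota_2\,{}^t(1+XZ)^{-1}.
\]
If $\lan g\xi,\xi\ran\neq0$, projecting one copy of $\lambda$ to the other gives a nonzero map commuting with all these $h$. Since $n$ fixes $\lambda$, this contradicts Lemma \ref{lem:vanish} for $B^{-1}X$.

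Integrating over $g$, we see that $0=\lan e_{\bar U_s}\xi,\xi\ran$ is a positive multiple of $\|e_{\bar U_s^+}\xi\|^2$.
\end{proof}

A \emph{transport} is a nonzero $\bG$-map $\cP_{s'}\to\cP_s$ sending $\rho_{s'}$ into $\sum_{k\in K_{s'}}k\rho_s$.

\begin{prop}\label{prop:transport}
For generic $s$ and $s'$, a transport exists, is unique up to a scalar, and is an isomorphism. For each parabolic subgroup $MU$, restriction to $\rho_s^{U_s}$ gives an isomorphism $\cM_s(\Pi')\cong\Hom_{M_0}(\lambda,\Pi'_U)$.
\end{prop}

\begin{proof}
Choose $U$ with $U_s\subset U_{s'}$ and $\bar U_s\supset\bar U_{s'}$. Transports correspond to nonzero $(K_s\cap K_{s'})$-maps $\rho_{s'}\to\rho_s$. Such a map is determined by its restriction $\rho_{s'}^{U_{s'}}\to\rho_s^{U_s}$, since the source generates $\rho_{s'}$ under $\bar U_{s'}$. Both spaces are copies of $\lambda$, which proves uniqueness. It also shows that, on $U$-fixed vectors, the induced map $\cM_s(\Pi')\to\cM_{s'}(\Pi')$ is a nonzero multiple of
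\begin{equation}\label{eq:cross}
e_{U_{s'}}\colon e_{U_s}e_{\bar U_s}\Pi'^\lambda\longrightarrow e_{U_{s'}}e_{\bar U_{s'}}\Pi'^\lambda .
\end{equation}
Here $\Pi'^\lambda$ is the $\lambda$-isotypic part.

Suppose that a single wall separates $s$ and $s'$. Choose $U$ so that the root of this wall is simple. The projectors for the roots outside its Levi subgroup $L$ factor out of \eqref{eq:cross}, so we may work in $L$. By Lemma \ref{lem:wall} with $U$ and $\bar U$ exchanged, $e_{U_{s'}}$ is injective on the left side. By the lemma itself and passage to adjoints, its image $e_{U_{s'}}e_{\bar U_s}\Pi'^\lambda$ equals the right side. Hence a transport exists and is invertible.

In general, let $s''$ be next to $s$ on a minimal gallery to $s'$. Then $K_{s''}\subset K_{s'}K_s$, so the composite of the transports through $s''$ is a transport. The first assertion follows by induction.

By \eqref{eq:cross}, transports are compatible with the maps to $\Pi'_U$. Let $s'$ tend to infinity so that $U_{s'}$ exhausts $U$. An element which dies in $\Pi'_U$ is killed by some $e_{U_{s'}}$, so it is zero. Every vector of $\Pi'^\lambda$ is eventually $\bar U_{s'}$-fixed, which gives surjectivity.
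\end{proof}

\subsection{The Hecke algebra}
Let $W$ be generated by the reflections in the walls $s_j\in(2d_j)^{-1}\Z$ and, for paired indices, $s_i\pm s_j\in d_j^{-1}\Z$. It is a product of affine Weyl groups of types $\tilde A_1$ and $\tilde C_2$. Write $W_0$ for its linear part and $W_s$ for the stabilizer of $s$. Let $\Delta$ be the closed alcove defined by $0\leq s_j\leq(2d_j)^{-1}$, together with $s_j\leq s_i$ for paired $i<j$. Each $w\in W$ has a lift $\dot w\in\bG$ which normalizes $(M_0,\lambda)$ and sends $v_s$ to $v_{ws}$.

\begin{prop}\label{prop:Hecke}
Transports identify the $\cP_s$ for generic $s\in\Delta$, up to scalars, with one unitary representation $\cP$. It is a projective generator of the Bernstein block of $\Pi$. The algebra $\cH=\End_{\bG}(\cP)$ has a basis $(T_w)_{w\in W}$ such that:
\begin{enumerate}
\item $T_wT_{w'}=T_{ww'}$ when lengths add;
\item for simple reflections, $T_i^*=T_i$ and $T_i^2=b_iT_i+1$ with $b_i\in\R$;
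\item for generic $a,b\in\Delta$, the space $T_wg'\rho_b$ is orthogonal to $g\rho_a$ unless $g^{-1}g'\in K_a\dot wK_b$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{prop:transport} and second adjointness, $\cP_s$ is parabolically induced from $\cInd_{M_0}^M\lambda$. So it is a projective generator of the block. By the geometric lemma, $\cH$ is free of rank $|W_0|$ over the Laurent polynomial ring $\cA=\End_M(\cInd_{M_0}^M\lambda)$.

The algebra $\cH$ has a one-dimensional module. To see this, take the Langlands quotient with inducing data $\tau_j|\det|^{1/2}$ for unpaired $j$, and $\tau_j|\det|^{3/2}\otimes\tau_j|\det|^{1/2}$ for each pair. As in Section \ref{subsec:Pi}, the reducibilities in rank one show that $\lambda$ occurs once in its Jacquet module.

Let $s_0$ lie on exactly one wall, with Levi subgroup $L$, and let $s$ be generic and close to $s_0$. Taking invariants under a unipotent radical for $L$ embeds the semisimple algebra $\End(\Ind_{K_s}^{K_{s_0}}\rho_s)$ in the analogue of $\cH$ for $L$. That analogue has rank two over $\cA$ if the wall is a reflection wall of $W$, and rank one otherwise. Our algebra therefore has at most two, respectively one, orthogonal nonzero idempotents. It also has a character. So its dimension is at most two, respectively one.

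It follows that crossing a non-reflection wall and returning is a scalar. The adjoint of a transport is a transport, so such crossings can be made unitary. By induction on galleries, the transport between two points depends only on their alcoves. Define $T_w$, up to a scalar, by composing the isomorphism $\cP_s\cong\cP_{ws}$ given by $\dot w$ with the transport to $\cP_s$. Then (3) holds. Choosing points on either side of a wall of an alcove gives (1) up to scalars. The dimension bound lets us normalize the $T_i$ as in (2). The one-dimensional module shows that the braid relations then hold exactly.

The $T_w$ are orthonormal, and their supports leave every compact set. Hence $\cH=\cH'\oplus\cH'^\perp$, where $\cH'$ is their span. By \eqref{eq:cross}, dominant translations act on Jacquet modules as multiples of the corresponding monomials of $\cA$. So $\cA$ is the Bernstein subalgebra of $\cH'$, over which $\cH'$ has rank $|W_0|$. The $\cA$-module $\cH'^\perp$ is torsion free of rank zero, so it vanishes.
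\end{proof}

For any $s\in\Delta$, put $\Sigma_s=\Ind_{K_a}^{K_s}\rho_a\subset\cP$, where $a\in\Delta$ is generic and close to $s$. This subspace does not depend on $a$. We have orthogonal decompositions
\[
\cP=\bigoplus_{g\in\bG/K_s}g\Sigma_s,\qquad \Sigma_s=\bigoplus_{k\in K_s/K_a}k\Sigma_a\quad(a\in\Delta\text{ close to }s).
\]
The algebra $\cH_s=\End_{K_s}(\Sigma_s)$ is spanned by the $T_w$ with $w\in W_s$. For all $a,b\in\Delta$,
\begin{equation}\label{eq:support}
T_wg'\Sigma_b\perp g\Sigma_a\qquad\text{unless }g^{-1}g'\in K_a\dot wK_b .
\end{equation}

Put $\cM=\Hom_{\bG}(\cP,\Pi)$, so that $\Pi=\cM\otimes_{\cH}\cP$. It is the unique simple module with the $\cA$-weight $\bigotimes\tau_j|\det|^{-1/2}$. Thus it is read off from the extensions of the $\lambda_j$ which induce the $\tau_j$. Let $\epsilon_s$ be the smallest central idempotent of $\cH_s$ acting as the identity on $\cM$. If $a$ is close to $s$, then $\epsilon_a\epsilon_s=\epsilon_s$.

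\section{Analysis of the Bessel descent}\label{sec:descent}

Fix $y$, and put $\cN=\cN_y$ and $D=\cD(\cP)$. Then $\cD(\Pi)=\cM\otimes_{\cH}D$. Integrating matrix coefficients over $\cN$ against $\psi_y^{-1}$ gives a $G$-invariant inner product on $D$, compatible with the involution of $\cH$.

For $s\in\Delta$, call the elements of $X_s=\cN\backslash\bG/K_s$ \emph{points}. There is an orthogonal decomposition $D=\bigoplus_{x\in X_s}D_x$, where $D_x$ is the image of $g\Sigma_s$ for $g\in x$. Each vector of $D_x$ has a unique \emph{lift} to $g\Sigma_s$ on which $\cN\cap gK_sg^{-1}$ acts by $\psi_y$. The group $G$ permutes the $D_x$, with open compact stabilizers.

\subsection{Heights}
Extend $v_u$ to exterior powers. For $g\in\bG$ and $u\in\R^r$, define the \emph{height}
\[
\bh(g,u)=\bigl(-v_u(g^{-1}\omega_k)\bigr)_{1\leq k\leq\ell+1}.
\]
Choose a dense sequence $z_1,z_2,\dots$ of anisotropic vectors in $V_y^+$, beginning with a basis. The \emph{refined height} $\bh'(g,u)$ is $\bh(g,u)$ followed by the numbers $-v_u(g^{-1}(\omega_\ell\wedge z_i))$. We order both lexicographically. They define functions on each $X_s$, and $\bh$ is $G$-invariant.

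Each coordinate is a maximum of affine functions of $u$, hence convex. It is affine on each facet, because a subspace and a lattice chain are split by a common basis.

\begin{lem}\label{lem:height}
\begin{enumerate}
\item Each coordinate of $\bh'$ is bounded below on the points $x$ with $D_x\neq0$.
\item Each fibre of $\bh$ on $X_s$ is a finite union of $G$-orbits. A sufficiently long initial segment of $\bh'$ has finite fibres on $X_s$.
\item If $\bh(g,\cdot)$ is constant on a segment and $\bh'(g,\cdot)$ has equal values at its ends, then the segment is a single point.
\end{enumerate}
\end{lem}

\begin{proof}
By the Iwasawa decomposition, $v=v_u\circ g^{-1}$ is split by a Witt basis adapted to $Y_1\subset\dots\subset Y_\ell$. Let $a_k$ be the valuation of $y_k$ modulo $Y_{k-1}$, so that $v(\omega_k)=a_1+\dots+a_k$. The $\cN$-orbit of $v$ is determined by $a_1,\dots,a_\ell$ and the induced valuation on $V_y^+$. The latter is again split by a Witt basis.

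(1) Let $k\leq\ell$, and represent $y_k$ by a vector of valuation $a_k$. There is $f\perp Y_k$ with $(f,y_{k+1})=1$ and $v(f)\geq-a_{k+1}-\ord2$. We have $E(y_k,cf)\in\cN$ and $\psi_y(E(y_k,cf))=\psi(c)$. A fixed congruence subgroup acts trivially on all $\Sigma_s$. So $D_x\neq0$ bounds $a_k-a_{k+1}$ from above. Finally, $v(z)\leq\frac12\ord Q(z)$ for anisotropic $z\in V_y^+$, and this applies to $y_{\ell+1}$ and to the $z_i$.

(2) The valuations that occur on $V_y^+$ form finitely many $\SO(V_y^+)$-orbits. For each of them, the vectors of given length and given valuation form a compact set. So do the bases with given Gram matrix and given valuations. Both assertions follow.

(3) The valuations on $V_y^+$ at the two ends agree. By convexity, those in between are at least as large. They all agree on the top exterior power, so they are equal. The $a_k$ are constant too. Hence the values of $v_u$ modulo $\Z$ do not move along the segment, which must then be a point.
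\end{proof}

\subsection{Critical vectors}
Let $x\in X_s$. Let $D_x^-\subset D_x$ be the sum of the spaces $\cH_sD_{x'}$, where $x'\subset x$ is a point of $X_a$, $a\in\Delta$ is close to $s$, and $\bh(x')<\bh(x)$. The orthogonal complement $C_x$ of $D_x^-$ in $D_x$ is the space of \emph{critical} vectors. Define $C'_x$ in the same way from $\bh'$.

\begin{lem}\label{lem:Morse}
The following statements hold for $(\bh,C_x)$ and for $(\bh',C'_x)$.
\begin{enumerate}
\item Let $x\in X_s$ and $x'\in X_{s'}$, and let $w$ be minimal in $W_sw$. If $T_wD_{x'}$ is not orthogonal to $C_x$, there is $g\in x$ with $g\dot w\in x'$ such that $\bh(g,\cdot)$ is nondecreasing on $[s,ws']$.
\item The $C_x$ generate $D$ as an $\cH$-module.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A point $a$ of the segment close to $s$ lies in $\Delta$. Decompose a vector of $C_x$ according to $X_a$. Its nonzero components have height at least $\bh(x)$. Apply \eqref{eq:support} to a component which is not orthogonal to $T_wD_{x'}$, and use convexity.

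(2) Consider the points $x$ for which $D_x$ is not contained in the submodule generated. This set is stable under passing to the closure of a facet. Heights are affine on facets, and each coordinate takes a discrete set of values over their finitely many vertices in $\Delta$. By Lemma \ref{lem:height} (1) and (2), the set has an element of least height if it is nonempty. For that element both $C_x$ and $D_x^-$ lie in the submodule, a contradiction.
\end{proof}

For $\xi,\eta\in D$, put $[\xi,\eta]=\sum_w\lan\xi,T_w\eta\ran T_w$. Then $[h\xi,h'\eta]=h[\xi,\eta]h'^*$.

\begin{cor}\label{cor:Morse}
\begin{enumerate}
\item $D$ is the orthogonal sum of the modules $\cH\otimes_{\cH_s}C'_x$, with their induced inner products. In particular it is projective over $\cH$, the sums $[\xi,\eta]$ are finite, and the maps $\varphi\otimes\xi\mapsto\varphi[\xi,\eta]$ separate the elements of $\cD(\Pi)$.
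\item $D$ is the orthogonal sum of the $G$-stable submodules $D^c=\sum_{\bh(x)=c}\cH C_x$. A vector of $D^c$ has no component of height less than $c$, and its components of height $c$ are critical.
\item We have $[C_x,C_x]\subset\cH_s$, and $\cM\otimes_{\cH_s}C_x$ embeds in $\cD(\Pi)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{lem:Morse} (1), a critical space is orthogonal to $\cH D_{x'}$ for every lower point $x'$. With Lemma \ref{lem:Morse} (2), this gives (2). If the two heights are equal, a nonzero pairing requires a segment of constant height. By Lemma \ref{lem:height} (3), the segment is a point if we use $\bh'$, or if $x=x'$. This gives (1) and the first part of (3). Thus $\cH C_x\cong\cH\otimes_{\cH_s}C_x$ isometrically. The finiteness in (1) makes it a direct summand of $D$, which gives the embedding.
\end{proof}

\subsection{Flat segments and the descent of $\Pi$}

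We prove the next two statements together, by induction on $r$.

\begin{prop}\label{prop:flat}
Let $x\in X_s$ and $\xi\in\epsilon_sC_x$. There is a constant $R_0$ with the following property. Let $g\in x$, $s'\in\Delta$ and $w\in W$. Suppose that $[s,ws']$ starts into $\Delta$, has length greater than $R_0$, and that $\bh(g,\cdot)$ is constant on it. Then the lift of $\xi$ to $g\Sigma_s$ is orthogonal to $T_wg\dot w\Sigma_{s'}$.
\end{prop}

\begin{thm}\label{thm:descent}
The representation $\cD(\Pi)$ is the direct sum of the irreducible $\fw$-generic representations of $G$ with parameter $\phi_1\oplus\dots\oplus\phi_r$, each occurring once. In particular it vanishes if $2\lfloor N/2\rfloor<m$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
Assume Theorem \ref{thm:descent} for smaller $r$. Suppose that there are counterexamples $(g_i,w_i,s_i')$ of unbounded length. After passing to a subsequence and conjugating $y$, we may assume that $g_i\to1$ in $K_s$ and that the directions converge to some $\mu$. Then $\bh(1,\cdot)$ is constant on the ray $s+\R_{\geq0}\mu$.

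Write $\bV=\bV_+\oplus\bV^0\oplus\bV_-$ according as the valuation increases, is constant or decreases along the ray. Let $LU$ be the parabolic subgroup defined by $\mu$, so that $U_{s+t\mu}$ grows with $t$. The group $L$ is a product of general linear groups and $\SO(\bV^0)$. Objects attached to $\bV^0$ will carry a superscript $0$.

Let $a\neq s$ be a point of the ray close to $s$. Let $\xi_a$ be the projection to $\Sigma_a$ of the lift of $\xi$. It is fixed by $\epsilon_a$ and, by Corollary \ref{cor:Morse} (2), it lifts a critical vector. By \eqref{eq:support}, for large $i$ the component of $T_{w_i}^*\xi_a$ in $\dot w_i\Sigma_{s_i'}$ is nonzero. For large $i$ the group $U_a$ acts trivially on this space. Hence
\[
\xi^0=e_{U_a}\xi_a\neq0 .
\]
We shall see that $\xi^0$ gives a critical vector for a smaller descent.

The height is constant on the ray. By induction on $k$, this forces $y_k\in\bV_+\oplus\bV^0$ and shows that the projections $y_k^0\in\bV^0$ are independent. Moreover $v_a(\omega_k-\omega_k^0)>v_a(\omega_k^0)$. So $y^0$ is a Bessel datum in $\bV^0$. If $k\in K_a^0$, and $b$ is close to $a$ and differs from it only in the coordinates of $\bV^0$, then $\bh(k,b)=\bh^0(k,b)$.

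The projection $Y_\ell\to Y_\ell^0$ does not decrease $v_a$ and preserves volumes, so it is an isometry. Take a Witt basis of $\bV^0$ adapted to $v_a$ and to the flag. Let $f_k$ be its vectors in $Y_\ell^0$, let $f_k'$ be the dual vectors, and let $f_k+f_k^+\in Y_\ell$ lie over $f_k$. Then $u=\prod_kE(f_k^+,f_k')$ lies in $U_a$ and sends $y_k^0$ to $y_k$ for $k\leq\ell$. For $n\in\cN^0\cap K_a$, we have $unu^{-1}\in\cN\cap nU_a$ and $\psi_y(unu^{-1})=\psi_{y^0}(n)$. So $\cN^0\cap K_a$ acts on $\xi^0$ by $\psi_{y^0}$.

By transitivity in Lemma \ref{lem:CMO}, $\Sigma_a^{U_a}=\Sigma'\otimes\Sigma_a^0$, where $\Sigma'$ belongs to the general linear factors. Likewise $(k\Sigma_b)^{U_a}=\Sigma'\otimes k\Sigma_b^0$ for $k$ and $b$ as above. By the same lemma, every element of $\cH_a^0$ is the restriction of an element of $\cH_a$. Therefore $\xi^0$ lies in the tensor product of $\Sigma'$ with the space of lifts of critical vectors for $y^0$.

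Every irreducible constituent of $\epsilon_a\Sigma_a$ occurs in $\Pi$. By Proposition \ref{prop:transport}, its $U_a$-invariants occur in $\Pi_U$, hence in an irreducible constituent $\Pi'\otimes\Pi^0$ of $\Pi_U$. All exponents of $\Pi^0$ are $-1/2$, so it is the Langlands quotient attached to a proper subset of the $\phi_j$. By Corollary \ref{cor:Morse} (3), the descent of some such $\Pi^0$ with respect to $y^0$ is nonzero.

On the other hand, $N^0=N-2\dim\bV_+$ and $m^0=m-\dim\bV_+$. Thus $0\leq2\lfloor N^0/2\rfloor<m^0$. For $r=1$ this is impossible, since $m^0=0$. For $r>1$ it contradicts the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
Let $\xi\in\epsilon_sC_x$ and $\eta\in\epsilon_{s'}C_{x'}$. By Lemma \ref{lem:Morse} (1) and Proposition \ref{prop:flat}, only finitely many $T_w$ occur in $[g\xi,\eta]$ as $g$ runs over $G$. So this function of $g$ has compact support. By Corollary \ref{cor:Morse} (1), the $G$-maps $\cD(\Pi)\to C_c^\infty(G)$ separate the elements of $\cD(\Pi)$.

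Suppose that $\cD(\Pi)$ has a nonzero component in some Bernstein block. Let $\pi$ be an irreducible tempered representation in that block, chosen outside a countable union of proper subvarieties. The previous paragraph gives $\mult(\Pi,\pi)\neq0$.

The block is the module category of an algebra which is generically Azumaya over its centre. By generic freeness, a countably generated module becomes flat after inverting countably many central elements. So we may assume that $\Hom_G(-,\pi)$ is exact on each sequence
\[
0\to\cD(I_j)\to\cD(I)\to\cD(I/I_j)\to0 .
\]
Since $\mult(I,\pi)\leq1$, we get $\mult(I,\pi)=1$ and $\mult(I_j,\pi)=0$. By Proposition \ref{prop:GP}, $\pi$ is $\fw$-generic and its parameter contains every $\phi_j$. By dimension, the parameter is $\bigoplus\phi_j$. So $\pi$ is supercuspidal, and its block is semisimple.

Conversely, such a $\pi$ has $\mult(I,\pi)=1$ and $\mult(I_j,\pi)=0$ for all $j$. Hence $\mult(\Pi,\pi)=1$.
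\end{proof}

\section{Inducing data for generic supercuspidals of $\SO_N$}\label{sec:main}

From now on, $N\geq3$ and $\phi=\bigoplus\phi_j$ is a supercuspidal parameter of $\SO_N$. Let $\pi$ be a $\fw$-generic representation with parameter $\phi$. It is unique up to $\mathrm{O}_N(F)$-conjugacy. By Theorem \ref{thm:descent}, $\cD(\Pi)=\pi$, unless $N$ and all $\dim\phi_j$ are even. In that case $\cD(\Pi)=\pi\oplus\pi'$.

\subsection{The multiplicity module}
Put $\fm=\Hom_G(\pi,D)$. Evaluation at a unit vector of $\pi$ identifies it with an orthogonal direct summand of the $\cH$-module $D$. We have $\cM\otimes_{\cH}\fm\neq0$. The middle part of the next proof is a classification due to Baki\'c and Savin \cite{BS}.

\begin{lem}\label{lem:m}
We have $\fm=\Hom_G(\pi,D^c)$ for a single $c$. There are a special vertex $o$ of $\Delta$ and an $\cH_o$-eigenvector $u_o\in\fm$ such that the vectors $u_{wo}=T_wu_o$, with $w$ minimal in $wW_o$, form an orthonormal basis of $\fm$.
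\end{lem}

\begin{proof}
Each $\Hom_G(\pi,D^c)$ is projective over $\cH$, and finitely generated by Lemma \ref{lem:height} (2). So it is projective of constant rank over $\cA$. The general fibre of $\fm$ over $\cA$ is the multiplicity space of $\pi$ in the descent of an irreducible representation. It has dimension at most one. Hence a single $c$ occurs, and $\fm=\cA u$ is free of rank one.

We use the Bernstein presentation at the vertex $0$. In each irreducible factor of $W$, let $X$ be the last coordinate of $\cA$, and let $T$ be the generator for the sign change of that coordinate. Put $T''=XT^{-1}$. In type $\tilde C_2$, let $T_{12}$ be the middle generator. The affine generator is $T''$ in type $\tilde A_1$, and $T_{12}T''T_{12}^{-1}$ in type $\tilde C_2$.

Let $\Theta$ be one of $T,T'',T_{12}$. Let $\sigma\in W_0$ be the associated reflection, and $z$ a primitive monomial inverted by $\sigma$. The Bernstein relation gives $\gamma\in(1-z^2)^{-1}\C[z^{\pm1}]$, regular at $0$ and $\infty$, such that $S=\Theta-\gamma$ satisfies $Sf=\sigma(f)S$ for $f\in\cA$. Moreover $S^2\in\C(z)$ has value $1$ at $0$ and $\infty$.

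Write $Su=fu$. Then $f\sigma(f)=S^2$ and $(1-z^2)f\in\cA$. By unique factorization, $f=X^\nu f_0(z)$, where $X^\nu$ is a monomial, $\sigma\nu=-\nu$, and $f_0$ is regular and nonzero at $0$ and $\infty$. If $\kappa=\nu+\sigma\kappa$, then $\Theta X^\kappa u=(f_0+\gamma)X^\kappa u$. The Laurent polynomial $f_0+\gamma$ is regular at $0$ and $\infty$, so it is constant.

The operators $S$ for $T$ and $T''$ differ by the factor $X$. So the equation $\kappa=\nu+\sigma\kappa$ has an integral solution for one of them. It determines the last coordinate of $\kappa$, and the equation for $T_{12}$ determines the other. Doing this in every factor gives a generator $u_o$ which is an eigenvector of $\cH_o$ for a special vertex $o$. Thus $\fm\cong\cH\mathbf e$, where $\mathbf e$ is the idempotent of a character of $\cH_o$.

It remains to determine the inner product. The module $\fm$ is an orthogonal summand of a finite sum of the modules in Corollary \ref{cor:Morse} (1). Hence every $\cH$-map $\fm\to\cH$ has the form $[\cdot,u']$ with $u'\in\fm$. Applying this to $u_o\mapsto\mathbf e$ shows that $[u_o,u_o]$ is a unit of $\mathbf e\cH\mathbf e\cong\cA^{W_0}$. So it is a scalar multiple of $\mathbf e$, as required.
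\end{proof}

We may thus speak of the \emph{support} of $u\in\fm$, a finite subset of $Wo\subset\R^r$. Let $\sigma_i$ be a simple reflection and $q\in Wo$. If $q$ lies strictly on the same side of its wall as $\Delta$, then $T_iu_q=u_{\sigma_iq}$. If $q$ lies strictly on the other side, then $T_iu_q=u_{\sigma_iq}+b_iu_q$. If $q$ lies on the wall, $T_i$ multiplies $u_q$ by the eigenvalue on $u_o$ of a conjugate simple reflection.

\subsection{Orientation of flat segments}
Let $\delta$ be a coordinate vector of $\R^r$ or its negative. A point of $Wo$, or a wall of $W$ perpendicular to $\delta$, is \emph{ahead} if its $\delta$-coordinate is at least that of every point of $\Delta$. Otherwise its $\delta$-coordinate is at most that of every point of $\Delta$, and it is \emph{behind}. A subspace $Y$ of $D$ or $\fm$ is \emph{$\delta$-escaping} if $T_\sigma Y\perp Y$ for every reflection $\sigma\in W$ whose wall is perpendicular to $\delta$ and ahead.

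\begin{lem}\label{lem:behind}
If $u\in\fm$ spans a $\delta$-escaping line, then its support is behind.
\end{lem}

\begin{proof}
Suppose not. Let $\sigma$ be the reflection in the wall perpendicular to $\delta$ through the points of the support which are farthest ahead. Following a generic line in the direction $\delta$, write $T_\sigma=h^*T_ih$. Here $h$ is the product of the generators for the walls crossed before that of $\sigma$.

Follow $u$ through these crossings, labelling basis vectors by their positions in the fixed space $\R^r$. A crossing multiplies $u_q$ by a nonzero scalar. If $q$ lies beyond the wall crossed, it also adds a multiple of the vector at the mirror image of $q$, which has smaller $\delta$-coordinate. Thus $hu=u'+u''$, where $u'\neq0$ is supported on the wall of $\sigma$ and $u''$ is supported strictly before it.

The operator $T_i$ sends $u''$ beyond the wall. It multiplies $u'$ by a nonzero scalar, since only one simple reflection of $W_o$ is conjugate to $\sigma$. So $\lan T_\sigma u,u\ran\neq0$, a contradiction.
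\end{proof}

Let $a\in\Delta$. Assume that $a$ lies on no wall transverse to $\delta$, and is not the midpoint of two points where the line $a+\R\delta$ crosses walls. Let $D^\uparrow$ be the sum of the $D_x$, $x\in X_a$, at which $\bh$ is strictly increasing in the direction $\delta$. It is $\delta$-escaping, by \eqref{eq:support} and convexity. With $c$ as in Lemma \ref{lem:m}, put
\[
C(a)=\bigoplus_{x\in X_a,\ \bh(x)=c}\epsilon_aC_x .
\]
The height cannot orient this space, because it is locally constant in the direction $\delta$ at all points that contribute.

\begin{lem}\label{lem:split}
There is a $G$-stable orthogonal decomposition $C(a)=C^+\oplus C^-$, compatible with the decomposition over $X_a$, such that $C^\pm$ is $(\pm\delta)$-escaping.
\end{lem}

\begin{proof}
Consider the times $t$ at which $a+t\delta$ is on no transverse wall. Fix a generic parallel line close to ours which passes through $\Delta$. Write $a+t\delta=w_ta_t$ with $a_t\in\Delta$, where $w_t\Delta$ is the alcove which that line meets at time $t$.

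Put $I_{t',t}=T_{w_{t'}^{-1}w_t}$. These operators compose along monotone sequences of times, and $I_{t',t}^*=I_{t,t'}$. They conjugate $\cH_{a_t}$ to $\cH_{a_{t'}}$, hence $\epsilon_{a_t}$ to $\epsilon_{a_{t'}}$. By Corollary \ref{cor:Morse} (2), taking components of height $c$ gives maps $J_{t',t}\colon C(a_t)\to C(a_{t'})$. These also compose along monotone sequences: by convexity, a component which rises above $c$ does not return.

Let $O_t(t')\subset C(a_t)$ be the common kernel of all composites of maps $J$ and projections to single points, taken along monotone sequences of times from $t$ to $t'$. Put $A_t(t')=O_t(t')^\perp$. These spaces are $G$-stable and compatible with the decomposition into points. The space $O_t(t')$ is zero for $t'$ near $t$ and grows as $t'$ moves away. For $t_1\leq t_2\leq t_3$,
\begin{equation}\label{eq:OA}
\begin{gathered}
J_{t_2,t_1}O_{t_1}(t_3)\subset O_{t_2}(t_3),\qquad J_{t_3,t_1}O_{t_1}(t_2)=0,\\
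J_{t_3,t_2}A_{t_2}(t_1)\subset A_{t_3}(t_1).
\end{gathered}
\end{equation}
The same holds with time reversed. The first two relations follow from the definition, and the third by adjunction.

Each $\xi\in\epsilon_aC_x$ lies in $O_0(t)$ for large $|t|$. To see this, lift one of the composites to $\cP$. By the Iwahori decompositions along the line, it is a sum over translates of the segment $[a,a+t\delta]$ on which the height is constant. Such a segment is determined by its ends. So each term is a component of $I_{t,0}$ applied to the lift of $\xi$, and it vanishes by Proposition \ref{prop:flat}.

Now put
\[
C^+=\sum_{d>0}A_0(-d)\cap O_0(d),\qquad C^-=\sum_{d>0}A_0(d)\cap O_0(-d).
\]
At each point choose a basis adapted to the two flags $O_0(d)$ and $A_0(-d)$. By the choice of $a$, they never jump at the same $d$. The space $C^+$ is spanned by the basis vectors which enter the first flag before leaving the second. The space $C^-$ is spanned by the duals of the other basis vectors. Hence $C^-=(C^+)^\perp$.

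Let $\sigma$ be a reflection in a wall ahead, and write $\sigma a=a+t\delta$ with $t>0$. Then $a_t=a$ and $I_{t,0}=T_\sigma$. Take $\xi\in A_0(-d)\cap O_0(d)$ and $\xi'\in A_0(-d')\cap O_0(d')$. Viewed at time $t$, the vector $\xi'$ lies in $A_t(t+d')\cap O_t(t-d')$. We apply \eqref{eq:OA}. If $d\geq d'$, then $J_{t,0}\xi\in A_t(-d)\subset A_t(t-d')$. If $d\leq d'$, then $J_{t,0}\xi\in O_t(t+d')$. In both cases $\lan T_\sigma\xi,\xi'\ran=0$. The argument for $C^-$ is symmetric.
\end{proof}

\subsection{Main theorem}
Let $s$ be a vertex of $\Delta$, and now let $y$ be any Bessel datum, taken up to $K_s$-conjugacy. Its height is $\bh_y(s)=(-v_s(\omega_k))_k$. Let $\Sigma_s^y$ be the sum of the spaces $\cH_sk\Sigma_a$, where $k\in K_s$, $a\in\Delta$ is close to $s$, and $\bh_{k^{-1}y}(a)<\bh_y(s)$. Define
\begin{equation}\label{eq:r}
r_{s,y}=\cM\otimes_{\cH_s}\bigl((\Sigma_s/\Sigma_s^y)\otimes\psi_y^{-1}\bigr)_{\cN_y\cap K_s}.
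\end{equation}
It is a representation of the image $K_{s,y}$ of $R_y\cap K_s$ in $\SO(V_y)$. We identify $\SO(V_y)$ with $G$ by an element $g\in\bG$ carrying $y$ to the datum fixed earlier. With $x=\cN gK_s$, the group $K_{s,y}$ is then the stabilizer of $x$, and $r_{s,y}\cong\cM\otimes_{\cH_s}C_x$.

\begin{thm}\label{thm:main}
Each $r_{s,y}$ embeds in $\cD(\Pi)$. Only finitely many are nonzero, and these have the same height.
\begin{enumerate}
\item Suppose that $N$ is odd or some $\dim\phi_j$ is odd. Let $\sigma$ minimize $\dim\sigma/\vol(K_{s,y})$ among the irreducible constituents of the $r_{s,y}$. Then $\cInd_{K_{s,y}}^G\sigma\cong\pi$.
\item If $N$ is odd and $r=1$, exactly one $r_{s,y}$ is nonzero, and it is irreducible.
\item If $N$ and all $\dim\phi_j$ are even, some irreducible constituent of some $r_{s,y}$ induces $\pi$ or $\pi\oplus\pi'$.
\end{enumerate}
\end{thm}

\begin{proof}
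For even $N$, the action of $\mathrm{O}_N(F)$ on $D$ commutes with $\cH$ and preserves $\bh$. So $\pi$ and $\pi'$ have the same multiplicity module and the same $c$. The opening assertions now follow from Corollary \ref{cor:Morse} and Lemmas \ref{lem:height} and \ref{lem:m}.

For $s\in\Delta$, call a signed coordinate vector $\delta$ \emph{inward} if $s+t\delta\in\Delta$ for small $t>0$. We first note the following.
\begin{itemize}
\item[$(*)$] Let $0\neq u\in\fm$. Suppose that every element of $\cH_su$ has its support behind, for every inward $\delta$. Then $s=o$ and $u\in\C u_o$.
\end{itemize}
Indeed, suppose that $q\neq s$ is in the support of $u$. Let $q_0$ be the $W_s$-conjugate of $q$ in the tangent cone of $\Delta$ at $s$. Then $u_q=T_wu_{q_0}$ for some $w\in W_s$, so $q_0$ is in the support of $T_w^*u$. Choose a signed coordinate vector having positive scalar product with $q-s$. Its inward $W_s$-conjugate $\delta$ has positive scalar product with $q_0-s$. So $q_0$ is ahead, contrary to assumption.

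\emph{Step 1: $u_o(\pi)\subset C(o)$.}
Let $\fm_s$ be the space of $u\in\fm$ such that $u(\pi)$ has components only at points of $X_s$ of height $c$. These components are critical. The spaces $\fm_s$ are $\cH_s$-stable and together generate $\fm$. They are constant on facets and can only grow on the boundary of a facet.

Call $u$ \emph{null} if $\varphi\otimes u=0$ in $\cM\otimes_{\cH}\fm$ for all $\varphi$. Let $\rad(s,u)$ be the largest distance from $s$ to the support of $u$. Among the pairs $(s,u)$ with $u\in\fm_s$ not null, $\rad(s,u)$ attains a minimum $R_1$. Fix an $s$ where it does so.

The space $Y=\{u\in\epsilon_s\fm_s:\rad(s,u)\leq R_1\}$ is a finite-dimensional $\cH_s$-module. Its null vectors form a submodule, which is proper because $u-\epsilon_su$ is always null. Let $Y_1\neq0$ be the orthogonal complement of that submodule.

Take $u\in Y_1$ and an inward $\delta$. Put $a=s+t\delta$, with $t>0$ small and as in Lemma \ref{lem:split}. Since $u(\pi)$ is critical, it lies in $D^\uparrow\oplus C^+\oplus C^-$. Write $u=u^\uparrow+u^++u^-$ accordingly. By Lemma \ref{lem:behind} for $\delta$ and $-\delta$, the vector $u^-$ is exactly the part of $u$ supported ahead. It lies in $\fm_a$. If it is nonzero, then $\rad(a,u^-)<R_1$. So $u^-$ is null, and $\epsilon_su^-$ is a null vector of $Y$. Hence $\|u^-\|^2=\lan u,\epsilon_su^-\ran=0$.

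By $(*)$, we conclude that $s=o$ and $Y_1=\C u_o$.

\emph{Step 2: $u_o(\pi)$ splits over $X_o$.}
For each inward $\delta$ at $o$, choose $a$ as above and form $D^\uparrow\oplus C^+$. Let $\mathcal R$ be the intersection of these spaces with $\mathbf eC(o)$. It is $G$-stable, and $\mathcal R=\bigoplus_{x\in X_o}\mathcal R_x$ with $\mathcal R_x\subset C_x$. By Step 1 it contains $u_o(\pi)$. By Lemma \ref{lem:behind} and $(*)$, $\Hom_G(\pi,\mathcal R)=\C u_o$. In case (3), $\Hom_G(\pi',\mathcal R)$ is likewise contained in the line spanned by the analogue of $u_o$.

Let $\eta\in\mathcal R_x$, and let $\eta_0$ be its component in the Bernstein blocks of $\cD(\Pi)$. By Corollary \ref{cor:Morse} (3) and Lemma \ref{lem:m}, there is a constant $\kappa>0$ with
\[
[\eta,\eta]=\kappa\|\eta\|^2\mathbf e,\qquad [\eta_0,\eta]=[\eta_0,\eta_0]=\kappa\|\eta_0\|^2\mathbf e .
\]
For $\varphi\in\cM$ we have $\varphi\otimes\eta=\varphi\otimes\eta_0$ in $\cD(\Pi)$, so $\varphi[\eta,\eta]=\varphi[\eta_0,\eta]$. Also $\cM\mathbf e\cong\cM\otimes_{\cH}\fm\neq0$. Therefore $\|\eta\|=\|\eta_0\|$, that is, $\eta=\eta_0$.

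Thus $\mathcal R\cong\pi$, or possibly $\mathcal R\cong\pi\oplus\pi'$ in case (3). On the other hand, $\mathcal R$ is the sum of the compact inductions of the $\mathcal R_x$, for $x\in G\backslash X_o$. Each $\mathcal R_x$ embeds in $\cM\otimes_{\cH_o}C_x$, since $\cM\mathbf e\neq0$. This proves (3). In case (1), it proves that some constituent of some $r_{o,y}$ induces $\pi$.

\emph{Step 3: the choice of $\sigma$.}
In case (1), every constituent $\sigma$ of every $r_{s,y}$ occurs in $\pi$. By the Plancherel formula, $\dim\sigma/\vol(K_{s,y})$ is at least the formal degree of $\pi$, with equality exactly when $\cInd\sigma\cong\pi$. Equality is attained by Step 2. This proves (1).

In case (2) we have $\bV=V_1\oplus V_1^*$, so the first coordinate of $\bh(g,\cdot)$ has slopes $\pm1$. There are no segments of constant height, and critical vectors occur only over the vertices of $\Delta$. Hence Corollary \ref{cor:Morse} (1) holds with $C_x$ in place of $C_x'$, and $\pi=\bigoplus_{s,y}\cInd_{K_{s,y}}^Gr_{s,y}$. This proves (2).
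\end{proof}

\appendix

\section{Comparison with the simple supercuspidal case}\label{sec:ssc}

Let $N=2n+1$ and $r=1$, and suppose that $\tau_1$ is simple supercuspidal. We may take $V_1=F(\varpi)$, where $\varpi^{2n}$ is a uniformizer of $F$, and $\theta(1+X)=\psi(\tr\beta X)$ with $\beta=\varpi^{-1}$. Extend $\beta$ by $-{}^t\beta$ on $V_1^*$.

For $j\in\Z$, put $x_j=\varpi^j$. Define $x_j^*\in V_1^*$ by $x_j^*(x_k)=\varpi^{j+k}$ if $2n$ divides $j+k$, and $x_j^*(x_k)=0$ otherwise. Put $x_j^\pm=x_j\pm(-1)^jx_j^*$.

\begin{prop}
The pair in Theorem \ref{thm:main} (2) is $s=0$, $y=(x_{n-1}^+,\dots,x_1^+,x_0^+)$. The representation $r_{0,y}$ contains an affine generic character.
\end{prop}

\begin{proof}
Let $K^+\subset K_0$ be the kernel of the action on the graded space of $v_0$. For $k\in K^+$, let $k_{11}$ be its block $V_1\to V_1$. Then $\chi(k)=\psi(\tr\beta(k_{11}-1))$ is a character of $K^+$. It extends $\theta$ trivially on both unipotent radicals, so it occurs in $\rho_a$ for small $a>0$. On Eichler transformations with $v_0(f)+v_0(f')>0$, we have $\chi(E(f,f'))=\psi((\beta f,f'))$. Since $\beta y_k=y_{k+1}$, it follows that $\chi=\psi_y$ on $\cN_y\cap K^+$.

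An element of $K_0$ fixing $\chi$ commutes with $\beta$ on the graded space. It is determined there by its action on one hyperbolic plane, so it preserves or exchanges the graded spaces of $V_1$ and $V_1^*$. The two components of $y_1$ have equal valuation. By Clifford theory, $\chi$ therefore does not occur in $\Sigma_0^y$. An element of $\cN_y\cap K_0$ fixing $\chi$ is trivial on the graded plane spanned by $x_n$ and $x_n^*$, so it lies in $K^+$. Hence $r_{0,y}\neq0$.

The space $V_y$ has a basis consisting of $x_0^-$, $x_n$, $x_n^*$, and the $x_j$ and $x_{-j}^-$ for $0<j<n$. The group $G\cap K^+$ contains the pro-unipotent radical of the Iwahori subgroup whose simple affine root elements are
\[
E(x_{j+1},cx_{-j}^-)\quad(0\leq j<n),\qquad E(x_n^*,cx_{1-n}^-),
\]
with $c$ integral. On each of them $\chi$ takes the value $\psi(\pm c)$. So $r_{0,y}$ contains an affine generic character.
\end{proof}

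Thus $\pi$ is simple supercuspidal, in agreement with \cite[Theorem 1.1 (1)]{AHKO}.

\begin{thebibliography}{AHKO}

\bibitem[AHKO]{AHKO} M.~Adrian, G.~Henniart, E.~Kaplan and M.~Oi, \emph{Simple supercuspidal $L$-packets of split special orthogonal groups over dyadic fields}, arXiv:2305.09076.

\bibitem[AGRS]{AGRS} A.~Aizenbud, D.~Gourevitch, S.~Rallis and G.~Schiffmann, \emph{Multiplicity one theorems}, Ann. of Math. \textbf{172} (2010).

\bibitem[Art]{Art} J.~Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, AMS Colloq. Publ. \textbf{61}, 2013.

\bibitem[BS]{BS} P.~Baki\'c and G.~Savin, \emph{The Gelfand--Graev representation of classical groups in terms of Hecke algebras}, Canad. J. Math. \textbf{75} (2023).

\bibitem[BHS]{BHS} C.~Blondel, G.~Henniart and S.~Stevens, \emph{Jordan blocks of cuspidal representations of symplectic groups}, Algebra Number Theory \textbf{12} (2018).

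\bibitem[BK]{BK} C.~J.~Bushnell and P.~C.~Kutzko, \emph{The admissible dual of $\GL(N)$ via compact open subgroups}, Ann. of Math. Stud. \textbf{129}, 1993.

\bibitem[Con]{Con} \emph{Construction of supercuspidal representations}, preprint, arXiv:2612.48707.

\bibitem[CMO]{CMO} T.~Crisp, E.~Meir and U.~Onn, \emph{A variant of Harish-Chandra functors}, J. Inst. Math. Jussieu \textbf{18} (2019).

\bibitem[Dat]{Dat} J.-F.~Dat, \emph{Finitude pour les repr\'esentations lisses de groupes $p$-adiques}, J. Inst. Math. Jussieu \textbf{8} (2009).

\bibitem[GGP]{GGP} W.~T.~Gan, B.~H.~Gross and D.~Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque \textbf{346} (2012).

\bibitem[GRS]{GRS} D.~Ginzburg, S.~Rallis and D.~Soudry, \emph{The descent map from automorphic representations of $\GL(n)$ to classical groups}, World Scientific, 2011.

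\bibitem[HL]{HL} R.~B.~Howlett and G.~I.~Lehrer, \emph{On Harish-Chandra induction and restriction for modules of Levi subgroups}, J. Algebra \textbf{165} (1994).

\bibitem[JS]{JS} D.~Jiang and D.~Soudry, \emph{On the local descent from $\GL(n)$ to classical groups}, Amer. J. Math. \textbf{134} (2012).

\bibitem[MS]{MS} M.~Miyauchi and S.~Stevens, \emph{Semisimple types for $p$-adic classical groups}, Math. Ann. \textbf{358} (2014).

\bibitem[MW]{MW} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{La conjecture locale de Gross--Prasad pour les groupes sp\'eciaux orthogonaux: le cas g\'en\'eral}, Ast\'erisque \textbf{347} (2012).

\bibitem[Oi]{Oi} M.~Oi, \emph{Simple supercuspidal $L$-packets of quasi-split classical groups}, arXiv:1805.01400.

\bibitem[SS]{SS} V.~S\'echerre and S.~Stevens, \emph{Repr\'esentations lisses de $\GL_m(D)$, IV: repr\'esentations supercuspidales}, J. Inst. Math. Jussieu \textbf{7} (2008).

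\bibitem[Sha]{Sha} F.~Shahidi, \emph{Twisted endoscopy and reducibility of induced representations for $p$-adic groups}, Duke Math. J. \textbf{66} (1992).

\bibitem[Tam]{Tam} G.~K.-F.~Tam, \emph{Endoscopic liftings and parameters of epipelagic representations for classical groups}, arXiv:2609.28189.

\bibitem[Typ]{Typ} \emph{Types for reductive $p$-adic groups}, preprint, arXiv:2612.43284.

\bibitem[Wal]{Wal} J.-L.~Waldspurger, \emph{La conjecture locale de Gross--Prasad pour les repr\'esentations temp\'er\'ees des groupes sp\'eciaux orthogonaux}, Ast\'erisque \textbf{347} (2012).

\bibitem[Wei]{Wei} M.~H.~Weissman, \emph{An induction theorem for groups acting on trees}, Represent. Theory \textbf{23} (2019).

\bibitem[Xu]{Xu} B.~Xu, \emph{On the cuspidal support of discrete series for $p$-adic quasisplit $Sp(N)$ and $SO(N)$}, Manuscripta Math. \textbf{154} (2017).

\end{thebibliography}

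\end{document}
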